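# The trichotomy theorem for Zariski-like structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kangas proved that a Zariski-like structure with non-trivial pregeometry interprets a one-dimensional group. She later proved that a non locally modular one interprets either an algebraically closed field or a non-classical group. We show that the field always exists, and that every connected one-dimensional definable group is abelian. We do not need the compactness part of the axioms.

## 1. Introduction

Zariski-like structures [K1, HK] are a non-elementary generalization of the Zariski geometries of Hrushovski and Zilber [HZ]. They are quasiminimal pregeometry structures [BHHKK] with a family of irreducible sets satisfying axioms (ZL1)–(ZL9) of [K1, Definition 4.1]. Throughout, *definable* means Galois definable in $\mathbb M^{eq}$ over a finite set.

The best previous results for a Zariski-like structure $\mathbb M$ are these.

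* If the pregeometry is non-trivial, there is a one-dimensional definable group ([K1, Theorem 4.22], published in [HK]). This group is not shown to be abelian.
* If the pregeometry is not locally modular, then $\mathbb M$ interprets an algebraically closed field **or a non-classical group** [K2].

A non-classical group is a non-abelian group carrying an $\omega$-homogeneous pregeometry. Hyttinen, Lessmann and Shelah [HLS] asked whether such groups, or non-commutative division rings with such a pregeometry, exist. Haykazyan [Ha] excluded such groups when the pregeometry is locally modular. As far as I know the general questions are open, and I do not settle them. I show that they are no obstacle for Zariski-like structures.

**Theorem.** *Let $\mathbb M$ be Zariski-like. More generally, assume only (ZL1)–(ZL8) and the dimension theorem for finite tuples, which is a special case of (ZL9).*

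1. *Every one-dimensional definable division ring is an algebraically closed field.*
2. *The connected component of every one-dimensional definable group is abelian. It is definable and has countable index.*
3. *If $\mathbb M$ is not locally modular, there is a one-dimensional definable algebraically closed field.*

A non-trivial locally modular pregeometry yields a one-dimensional group without any Zariski axioms [K1, Lemma 3.23 and Theorem 3.9]. So we obtain Zilber's trichotomy with no exceptional case.

**Corollary.** *Either the pregeometry of $\mathbb M$ is trivial, or it is locally modular and there is a one-dimensional definable abelian group, or there is a one-dimensional definable algebraically closed field.*

**Method.** We construct germs of functions (§3) and attach slopes to them (§4). In an algebraically closed field, the slope over $B$ should be thought of as the first Taylor coefficient that is not algebraic over $B$. Slopes give a valuation on any suitable group of germs (§5). Composition on the two sides then gives commuting actions on the graded pieces, and these force commutativity (§6).

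Obtaining groups and fields from tangency is the idea of [HZ]. Infinitesimal neighbourhoods and implicit functions are modelled on [Z]. Part 2 is analogous to Lazard's theorem on one-dimensional formal groups [L]. Connected components and quasi-endomorphisms are adapted from stable group theory [P].

## 2. Preliminaries

### 2.1. Independence

$\mathbb M$ is the monster model of a quasiminimal class, and its elements are called *real*. An *imaginary* is a class of an invariant equivalence relation on some $\mathbb M^n$. We use countably many sorts, adding sorts as needed, and treat finite tuples of imaginaries as imaginaries.

The letters $B,C,D$ denote finite real sets. A set is *$B$-definable* if it is $\mathrm{Aut}(\mathbb M/B)$-invariant. It may meet infinitely many sorts, and its dimension is the supremum of $\dim(a/B)$ over its elements.

Suppose $\mathrm{Aut}(\mathbb M/B)$ acts on a set with countably many orbits, and each point is fixed by some $\mathrm{Aut}(\mathbb M/C)$. Then each orbit is a quotient of the orbit of a real tuple, so we may regard the set as $B$-definable.

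We write $\equiv$ and $\equiv^L$ for equality of Galois types and of Lascar types. We use the following facts from [K1, Chapter 2], where $E$ is a finite set of imaginaries.

* The dimension $\dim(a/E)$ is finite and additive. It vanishes exactly on the countable set $\mathrm{bcl}(E)$ of elements with countable orbit over $E$. On real elements, bcl is the pregeometry cl. We write $a\downarrow_E F$ for $\dim(a/EF)=\dim(a/E)$.
* There are countably many Lascar types over $E$. They are the orbits of the strong automorphisms over $E$, which fix $\mathrm{bcl}(E)$ pointwise. Each has a unique free global extension.
* A *Morley sequence*, meaning a sequence of independent realizations of one Lascar type, is strongly indiscernible.
* The canonical base $c=\mathrm{Cb}(a/E)$ depends only on the free global extension. It satisfies $c\in\mathrm{bcl}(E)$ and $a\downarrow_cE$. If $E'\subseteq\mathrm{bcl}(E)$ and $a\downarrow_{E'}E$, then $c\in\mathrm{bcl}(E')$.

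The canonical base is bounded over a long enough finite Morley sequence $(a_i)$: once $\dim(c/a_1\dots a_i)$ stabilizes, we have $a_{i+1}\downarrow_{a_1\dots a_i}c$. A type is *stationary* if its realizations have a single Lascar type. Any type becomes stationary after adding suitable independent real parameters.

Say that $C$ *names* $e$ if $e\in\mathrm{dcl}(C)$. Such a $C\supseteq B$ can be chosen independent over $Be$ from any given tuple. Adding to $B$ a basis of $C$ over $Be$ gives the following.

(∗) After an independent enlargement of $B$, we may assume $C\subseteq\mathrm{bcl}(Be)$. If $\dim(e/B)=1$, then $e$ is interbounded over $B$ with a real element.

### 2.2. Connected groups

For a $B$-definable group $V$, let $V^0$ be the subgroup generated by all $vw^{-1}$ with $v\equiv^L_Bw$. It is $B$-definable and has countable index. Call $V$ *connected* (over $B$) if $V=V^0$.

If $z\equiv_B^Lv\equiv_B^Lw$ and $z\downarrow_B vw$, then
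$$vw^{-1}=(vz^{-1})(wz^{-1})^{-1},\qquad vz^{-1}\equiv^L_Bwz^{-1}.$$
Hence $V^0$ is connected. So is the subgroup generated by the $vw^{-1}$ with $v,w$ realizing one stationary type over $B$. Quotients of connected groups by $B$-definable normal subgroups are connected, and countable connected groups are trivial.

**Lemma 2.1.** *Let $G$ be a one-dimensional $B$-definable group. For $C\supseteq B$, all elements of $G^0\setminus\mathrm{bcl}(C)$ have the same Lascar type over $C$. Every uncountable definable subgroup of $G$ contains $G^0$.*

*Proof.* $G^0$ acts by translation on its unbounded global types. These are free over $B$, so they are fixed by strong automorphisms over $B$. Elements with the same Lascar type therefore act in the same way, and the action is trivial.

The action is also transitive: for independent generic $a,b$, the element $ba^{-1}$ is independent from each of them. So there is only one such type.

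An uncountable $C$-definable subgroup meets $G^0$ in an uncountable set. It therefore contains $G^0\setminus\mathrm{bcl}(C)$, which generates $G^0$. ∎

Thus $G^0$ does not depend on $B$ and is preserved by definable automorphisms. We note two consequences.

(G1) *A connected one-dimensional group with a non-trivial definable homomorphism to an abelian group is abelian.* The kernel is countable, so conjugacy classes are countable. Hence all centralizers are uncountable and equal the whole group.

(G2) *The additive and multiplicative groups of a one-dimensional division ring $K$ are connected.* Indeed $(K,+)^0$ is a non-zero ideal, so all generic elements of $K$ have the same Lascar type.

### 2.3. Quasi-endomorphisms

Let $A$ be a connected one-dimensional abelian group, definable over $B$. For $C\supseteq B$ put $A[C]=A/(A\cap\mathrm{bcl}(C))$. Let $Q_C$ be the ring of $C$-definable endomorphisms of $A[C]$. Since $\mathrm{Aut}(\mathbb M/C)$ is transitive on $A[C]\setminus\{0\}$, this is a division ring.

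If $k\in Q_C$ and $k(a)=b$ in $A[C]$, then $b\in\mathrm{bcl}(Ca)$. So $Q_C$ is countable and embeds naturally in $Q_D$ for $D\supseteq C$. The direct limit $Q(A)$ is a $B$-definable division ring.

**Lemma 2.2.**

(a) *Let $k\in Q_C$, $a\notin\mathrm{bcl}(C)$, and $k(a)=b$ in $A[C]$. If $b\in\mathrm{bcl}(Ea)$ for a finite $E$ with $B\subseteq E\subseteq\mathrm{bcl}(C)$, then $k\in\mathrm{bcl}(E)$.*

(b) *The centralizer in $Q(A)$ of a one-dimensional $B$-definable subgroup $H\le Q(A)^\times$ is a division ring of dimension at most one.*

*Proof.* (a) We have $ab\downarrow_EC$. Take a conjugate $(C',k')$ of $(C,k)$ over $Eab$, independent from $C$ over $Eab$. Then $C'\downarrow_EC$ and $a\notin\mathrm{bcl}(CC')$. As $k-k'$ kills $a$ in $A[CC']$, we get $k=k'\in\mathrm{bcl}(C)\cap\mathrm{bcl}(C')=\mathrm{bcl}(E)$.

(b) Let $k$ centralize $H$, and let $h\in H$ be generic over $Bk$. By (∗) we may assume $h\in Q_D$ with $\dim(D/B)=1$, and $k\in Q_C$ with $C\downarrow_BD$. Take $a\notin\mathrm{bcl}(CD)$ and $b,a',b',b''\in A$ such that
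$$k(a)=b,\quad k(a')=b''\quad\text{in }A[C],\qquad h(a)=a',\quad h(b)=b'\quad\text{in }A[D].$$
Since $hk=kh$, we have $b'-b''\in\mathrm{bcl}(CD)$. Subtract from this 5-tuple an independent copy with the same Lascar type over $CD$. This keeps all the conditions and makes $b'=b''$.

By (a), $a'\notin\mathrm{bcl}(Ba)$. Since $a'\in\mathrm{bcl}(Da)$, it follows that $D\subseteq\mathrm{bcl}(Baa')$. Hence $b'\in\mathrm{bcl}(Baba')$ and $a'\notin\mathrm{bcl}(Ca)=\mathrm{bcl}(Cab)$.

Enlarge $C$ to name $a,b$, keeping $a'$ generic. Applying (a) to $(a',b')$ gives $k\in\mathrm{bcl}(Bab)$. Therefore $\dim(k/B)=\dim(k/Ba)\le1$. ∎

### 2.4. The axioms used

A *specialization* is a function between subsets of $\mathbb M$ that preserves the irreducible sets. We write $a\to a'$ if $a_i\mapsto a'_i$ is one. For finite tuples its *rank* is $\dim a-\dim a'$.

Call a specialization *basic* if it is type-preserving, or if it extends a type-preserving map on some $B$ by one point $x\notin\mathrm{cl}(B)$. Basic specializations are strongly regular of rank at most one in the sense of [K1].

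Call $a\to a'$ an *amalgamation base* if, whenever $ab\to a'b'$ and $ac\to a'c'$, there is $b^*\equiv_ab$ with $b^*\downarrow_ac$ and $ab^*c\to a'b'c'$.

We use the following properties.

* **(Z1)** Specializations include the automorphisms and are closed under restriction and composition. This follows from (ZL1).
* **(Z2)** Ranks are non-negative. A specialization of rank zero is type-preserving, hence injective. This follows from (ZL2) and (ZL3).
* **(Z3)** Basic specializations are amalgamation bases. This is a case of (ZL7).
* **(Z4)** Let $b\to b'$ be basic, let $(a_i)$ be a Morley sequence over $b$, and let $(a_i')$ be strongly indiscernible over $b'$, possibly constant. If $ba_i\to b'a_i'$ for all $i$, then $b(a_i)_i\to b'(a_i')_i$. This is a case of (ZL8).
* **(Z5)** Let $a\to a''$ be finite, with $a_0\ne a_1$ and $a_0''=a_1''$. Then there is $a'$ with $a\to a'\to a''$, $a_0'=a_1'$ and $\dim a-\dim a'\le1$. This is the dimension theorem [K1, Remark 4.6].

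We also use [K1, Lemma 4.12], whose proof does not involve (ZL9), in the following form.

**Fact 2.3.** *If $\mathbb M$ is not locally modular, there are a finite $C$ and real elements $a,b\notin\mathrm{cl}(C)$ with $b\in\mathrm{cl}(Ca)$ and $\dim\mathrm{Cb}(ab/C)\ge2$.*

## 3. Germs of functions

### 3.1. Étale extensions

Let $\pi$ be a finite specialization.

* A tuple $e$ from its domain is *faithful* if $\pi e\equiv e$.
* An *étale extension* of $\pi$ is a specialization obtained from $\pi$ in finitely many steps. Each step adds a tuple $d$ such that $d\in\mathrm{cl}(e)$ and $ed$ is faithful, for some tuple $e$ already present.
* A *morphism* $\pi\to\pi'$ is a type-preserving map $\theta:\mathrm{dom}\,\pi\to\mathrm{dom}\,\pi'$ with $\pi'\theta=\pi$.

**Lemma 3.1.** *Let $\pi_1$ be an étale extension of $\pi$, and let $\theta:\pi\to\pi'$ be a morphism. Then $\theta$ has at most one extension to a morphism $\pi_1\to\pi'$. If $\pi$ is an amalgamation base, then so is $\pi_1$, and $\theta$ extends to a morphism from $\pi_1$ to an étale extension of $\pi'$ with range $\mathrm{ran}\,\pi'\cup\mathrm{ran}\,\pi_1$.*

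*Proof.* Consider one step $ed$, and two extensions sending it to $\bar ed_1$ and $\bar ed_2$. The specialization $\bar ed_1d_2\to\pi_1(edd)$ has rank zero, so $d_1=d_2$. This proves uniqueness.

For existence, move $\mathrm{dom}\,\pi_1$ by an automorphism so that $\theta$ is an inclusion, and amalgamate $\pi_1$ with $\pi'$ over $\pi$.

Finally, to amalgamate two extensions of $\pi_1$, amalgamate them over $\pi$. The two copies of $\mathrm{dom}\,\pi_1$ coincide by uniqueness. ∎

Fix a real element $o\notin\mathrm{cl}(\emptyset)$. If $o\in C$ and $x\notin\mathrm{cl}(C)$, then $\mathrm{id}_C\cup\{x\mapsto o\}$ is a specialization, by (Z3) over the empty set. It is basic.

An *arc* with *constants* $C$ and *variable* $x$ is an étale extension of this specialization with range $C$. Arcs are amalgamation bases of rank one. An *embedding* of arcs is a morphism that fixes the constants and sends variable to variable.

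By Lemma 3.1, there is at most one embedding from one arc to another, and any two arcs embed in a third. Let $\mathcal H$ be the direct limit of the domains of all arcs. It contains $\mathbb M$, as the constants, and an element $x$ that is generic over every finite set of constants.

Every finite tuple from $\mathcal H$ has a well-defined Galois type, computed in any arc containing it. So dimension, closure and imaginaries make sense in $\mathcal H$. The arcs combine to a retraction $\pi:\mathcal H\to\mathbb M$, which is a specialization on each finite subset. Put $\mu=\pi^{-1}(o)$.

### 3.2. Lifting

We first observe:

(H) *If $a$ is a faithful tuple from $\mathcal H$ and $b'$ is a real tuple from $\mathbb M$, there is $b$ in $\mathcal H$ with $\pi b=b'$ and $ab$ faithful.*

To see this, append to $a$, as constants, a basis of $b'$ over $\pi a$. The result is faithful by (Z2), so we may assume $b'\in\mathrm{cl}(\pi a)$. Take an arc containing $a$, with $b'$ among its constants. Amalgamate it over $a\to\pi a$ with a type-preserving map $ab\to\pi(a)b'$. The result is again an arc.

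An imaginary of $\mathcal H$ is *faithful* if it equals $F(a)$, where $F$ is a $\emptyset$-definable function and $a$ is a faithful real tuple. We then put $\pi F(a)=F(\pi a)$. By (H), this agrees with the earlier notion on real tuples.

**Lemma 3.2.**

(a) *The map $\pi$ is well defined on faithful imaginaries. A tuple $e$ of faithful imaginaries with $\dim e\le\dim\pi e$ is itself faithful.*

(b) *If $e$ is faithful and $d'\in\mathbb M^{eq}$, there is $d$ with $ed$ faithful and $\pi d=d'$. It is unique if $d'\in\mathrm{bcl}(\pi e)$.*

*Proof.* (a) Write $e_i=F_i(a_i)$ and $e_i'=F_i(\pi a_i)$, with each $a_i$ faithful. Choose $b_i'\equiv_{e_i'}\pi a_i$ with $b_i'\downarrow_{e_i'}e'b'_{<i}$. By (H), lift $b_i'$ to $b_i$ so that $a_ib_i$ is faithful. Then $F_i(b_i)=e_i$, and
$$\dim e'+\sum_i\dim(b_i'/e_i')=\dim b'\le\dim b\le\dim e+\sum_i\dim(b_i/e_i).$$
The two sums are equal. So $\dim e\le\dim e'$ implies that $b$ is faithful. Applied to two presentations $e_1=e_2$ of one imaginary, this gives $e_1'=e_2'$. Both claims follow.

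(b) Existence follows from (H). For uniqueness, apply (a) to $(ed_1,ed_2)$. ∎

For $a\in\mathbb M^{eq}$ put
$$U_C(a)=\{\tilde a:\ C\tilde a\text{ is faithful and }\pi\tilde a=a\}.$$
By (Z2), $U_\emptyset(o)=\mu$. Lemma 3.2 gives the following.

* **(N1)** If $B\subseteq C$ and $a\downarrow_BC$, then $U_B(a)=U_C(a)$. If $a\downarrow_Cb$, then $U_C(ab)=U_C(a)\times U_C(b)$.
* **(N2)** If $b\in\mathrm{bcl}(Ca)$, then $U_C(ab)$ is the graph of a function $T:U_C(a)\to U_C(b)$, the *implicit function*. It is bijective if $a$ and $b$ are interbounded over $C$. It is constant if $b\in\mathrm{bcl}(C)$. If $b=F(a)$ with $F$ definable over $C$, then $T$ agrees with $F$.

**Lemma 3.3.** *Let $Y\subseteq\mathcal H$ be the domain of an arc with constants $C$. Let $\tilde C$ be a faithful lift of the tuple $C$ in which $o$ is lifted to itself, and let $u\in\mu\setminus\{o\}$. Then $Cx\mapsto\tilde Cu$ extends uniquely to a morphism $Y\to\mathcal H$.*

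*Proof.* We have $u\notin\mathrm{cl}(\tilde C)$, since otherwise $\pi$ would have rank zero on $\tilde Cu$ without being injective. So $Cx\equiv\tilde Cu$, and Lemma 3.1 applies. ∎

Taking $\tilde C=C$ for all $C$ gives the *substitution* $x\mapsto u$. It is a type-preserving map $\mathcal H\to\mathcal H$ that fixes $\mathbb M$ and commutes with $\pi$. Hence it commutes with implicit functions.

### 3.3. Germs as imaginaries

The group $\mathrm{Aut}(\mathbb M/o)$ acts on arcs, and so on $\mathcal H$, with countably many orbits. An element of an arc with constants $C$ is fixed by $\mathrm{Aut}(\mathbb M/C)$. So $\mu$ is coded by an $o$-definable set $\mathcal F\subseteq\mathbb M^{eq}$, whose elements we call *germs*.

We distinguish a germ $f\in\mathbb M^{eq}$ from the element $f(x)\in\mu$ that it codes. Write $f(u)$ for the result of substituting $u$ for $x$ in $f(x)$, and put $f(o)=o$. Then $(f\circ g)(x)=f(g(x))$ makes $\mathcal F$ a monoid. Let $\Gamma$ be its group of units.

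A permutation of $\mu$ that fixes $o$ and commutes with substitutions has the form $u\mapsto f(u)$ with $f\in\Gamma$.

**Lemma 3.4.** *Let $o\in B$. Then $f\in\mathrm{bcl}(B)$ if and only if $f(x)\in\mathrm{cl}(Bx)$.*

*Proof.* Take an arc $\pi_0$ whose domain $Y_0$ contains $f(x)$, with constants $C_0\supseteq B$.

Suppose $f\in\mathrm{bcl}(B)$. Choose a strong automorphism $\alpha$ over $B$ with $\alpha C_0\downarrow_BC_0$. Then $\alpha f=f$, so $f(x)\in\mathrm{cl}(C_0x)\cap\mathrm{cl}(\alpha(C_0)x)=\mathrm{cl}(Bx)$.

Conversely, suppose $f(x)\in\mathrm{cl}(Bx)$, and view the arc inside $\mathbb M$. Extend $Y_0$ to a Morley sequence $(Y_i)$ over $Bx$, with conjugate arcs $\pi_i$ and constants $C_i$. The sequence $(\pi_iY_i)$ is strongly indiscernible over $B$. By (Z4) applied to $Bx\to Bo$, the union $\pi_0\cup\pi_1$ is a specialization.

Since $C_1\downarrow_BC_0x$, this union is an arc with constants $C_0C_1$. The element $f(x)$ lies in both $Y_0$ and $Y_1$. Hence $f\in\mathrm{dcl}(C_0)\cap\mathrm{dcl}(C_1)\subseteq\mathrm{bcl}(B)$. ∎

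### 3.4. Germs on a group

Let $G$ be a connected one-dimensional group over $B$. By (∗), assume that some generic $g_0\in G$ is interbounded over $B$ with a real element $o$. Build $\mathcal H$ using this $o$, and write $U(a)=U_B(a)$ for generic $a\in G$.

For independent generics $a,c$, properties (N1) and (N2) give
$$cU(a)=U(ca),\quad U(a)c=U(ac),\quad U(c)U(a)\subseteq U(ca),\quad U(a)^{-1}=U(a^{-1}).$$
By the first identity, $\mu_G=a^{-1}U(a)$ does not depend on $a$. By the second, $c\mu_G=\mu_Gc$. The last two show that $\mu_G$ is a group. A definable automorphism $h$ of $G$ preserves $\mu_G$, because $h(U(a))=U(ha)$ for sufficiently generic $a$.

Let $B_0\supseteq Bo$ name $g_0$, and let $T:\mu\to U(g_0)$ be the implicit function. We identify $\mu$ with $\mu_G$ by $u\mapsto g_0^{-1}T(u)$. Corresponding elements are interbounded over $B_0$, and the identification commutes with morphisms that fix $B_0$.

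In this way $\mathcal F$ becomes a $B_0$-definable group under the *pointwise product* $(fg)(x)=f(x)g(x)$. Precomposition with a unit is an automorphism of this group. Inversion and the definable automorphisms of $G$ restrict to units.

## 4. Residues and slopes

Let $\pi:Y\to Y'$ be an amalgamation base of rank one, and let $X\subseteq Y$ be a subset on which $\pi$ is not injective. A *test* for $X$ is an extension $Yw\to Y'w'$ of $\pi$ such that
$$w\downarrow_XY\quad\text{and}\quad\dim(w'/Y')=\dim(w/Y).$$
The *residue* $\rho(X)$ is the bounded closure of the set of all $\mathrm{Cb}(w'/Y')$ arising from tests.

**Proposition 4.1.**

(a) *$\pi X\subseteq\rho(X)$ and $\dim\rho(X)=\dim X-1$.*

(b) *If $X_1\subseteq Y$ is another such set and $X\subseteq\mathrm{cl}(X_1)$, then $\rho(X)\subseteq\rho(X_1)$.*

(c) *If $\theta$ is a morphism from $\pi$ to another amalgamation base of rank one, then $\rho(\theta X)=\rho(X)$.*

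*Proof.* The test $w=X$ shows that $\pi X\subseteq\rho(X)$. Part (b) holds because a test for $X$ is a test for $X_1$.

*Upper bound in (a).* Take finitely many tests, and let $\bar c$ list their canonical bases. Replace each target $w'$ by a long Morley sequence over $Y'$. Do this so that the combined tuple $\bar w'=(w_i')$ is independent over $Y'$ and $\bar c\in\mathrm{bcl}(\bar w')$.

Repeated amalgamation gives $Y\bar w\to Y'\bar w'$ with $\dim(w_i/X)=\dim(w_i'/Y')=:n_i$. Its restriction to $X\bar w$ is not injective, so has positive rank. Therefore
$$\dim\bar c+\sum n_i\le\dim\bar w'\le\dim(X\bar w)-1\le\dim X-1+\sum n_i.$$

*Lower bound in (a).* Let $Y,Y_1$ begin a Morley sequence over $X$. By (Z4), $YY_1\to YY\to Y'Y'$. Apply (Z5) to two elements of $X$ identified by $\pi$. We get
$$YY_1\to Y^*Y_1^*\to Y'Y',$$
where the first arrow has rank one and is not injective on $X\subseteq Y\cap Y_1$. Hence $Y^*\to Y'$ and $Y_1^*\to Y'$ have rank zero.

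After applying an automorphism, assume $Y^*=Y'$. Then $\dim(Y_1^*/Y')=\dim(Y_1/Y)=\dim Y-\dim X$, so we have a test. Its canonical base has dimension at least
$$\dim Y_1^*-\dim(Y_1^*/Y')=\dim X-1.$$

(c) We may assume that $\theta$ is an inclusion of $Y\to Y'$ in $Z\to Z'$. Given a test over $Y$, move $w'$ within its Lascar type over $Y'$ so that $w'\downarrow_{Y'}Z'$. Amalgamating over $\pi$ gives a test over $Z$ with the same canonical base. So one residue contains the other, and by (a) they are equal. ∎

Consequently $\rho(X)\subseteq\mathbb M^{eq}$ is defined for every finite $X\subseteq\mathcal H$ that contains two elements of $\mu$.

**Definition.** A *slope function* on a $B_0$-definable group $V$ assigns a bcl-closed set $\sigma_B(v)$ to each $v\in V$ and $B\supseteq B_0$. It must be $\mathrm{Aut}(\mathbb M/B_0)$-equivariant and satisfy the following.

* **(S1)** $\mathrm{bcl}(B)\subseteq\sigma_B(v)\subseteq\mathrm{bcl}(Bv)$, and $\dim(\sigma_B(v)/B)=1$ if $v\notin\mathrm{bcl}(B)$.
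* **(S2)** $\sigma_B(v)\subseteq\sigma_C(v)$ for $B\subseteq C$.
* **(S3)** $\sigma_B(v^{-1})=\sigma_B(v)=\sigma_B(uvw)$ for $u,w\in V\cap\mathrm{bcl}(B)$.
* **(S4)** $\dim(\sigma_B(v),\sigma_B(w),\sigma_B(vw)/B)\le2$.

**Proposition 4.2.** *For $o\in B$ and $f\in\mathcal F$, put $\sigma_B(f)=\rho(B,x,f(x))$. This is a slope function on $(\Gamma,\circ)$. In the setting of §3.4, it is also a slope function on $\mathcal F$ with the pointwise product.*

*Moreover, $\sigma_B$ is unchanged by precomposition with a unit in $\mathrm{bcl}(B)$, and by postcomposition with a $B$-definable automorphism of $G$.*

*Proof.* The set $\sigma_B(f)$ is countable and $Bf$-invariant, so it lies in $\mathrm{bcl}(Bf)$. By Proposition 4.1(a), its dimension over $B$ is $\dim(f(x)/Bx)$. Lemma 3.4 now gives (S1), and Proposition 4.1(b) gives (S2).

For the pointwise product, the operations in (S3) do not change $\mathrm{cl}(B,x,f(x))$, by Lemma 3.4. Neither does postcomposition with a $B$-definable automorphism. For (S4), all three slopes lie in $\rho(B,x,f(x),g(x))$, which has dimension at most two over $B$.

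For composition, apply Proposition 4.1(c) to the substitution $x\mapsto g(x)$, where $g\in\Gamma$:
$$\sigma_B(f)=\rho\big(B,\,g(x),\,f(g(x))\big).$$
So the slopes of $f$, $g$ and $f\circ g$ all lie in $\rho(B,x,g(x),f(g(x)))$, which gives (S4). Taking $g=f^{-1}$ gives $\sigma_B(f^{-1})=\sigma_B(f)$. If $g\in\mathrm{bcl}(B)$, then $\mathrm{cl}(B,g(x))=\mathrm{cl}(Bx)$, so $\sigma_B(f\circ g)=\sigma_B(f)$. Inversion gives the rest of (S3). ∎

## 5. Groups with a slope function

Let $V$ be a $B_0$-definable group with a slope function. In this section all sets $B,C$ contain $B_0$.

### 5.1. Levels

By (S1) and (S2),
$$\sigma_C(v)=\mathrm{bcl}(C,\sigma_B(v))\qquad\text{if }B\subseteq C\text{ and }\sigma_B(v)\not\subseteq\mathrm{bcl}(C).\tag{1}$$

Call $v,w\notin\mathrm{bcl}(B)$ *transverse* over $B$ if $\sigma_B(v)\ne\sigma_B(w)$. In that case $v^{-1}w\notin\mathrm{bcl}(B)$ by (S3), and $\sigma_B(v^{-1}w)\subseteq\mathrm{bcl}(\sigma_B(v),\sigma_B(w))$ by (S4).

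For transverse $v,w$, write $v\succ_Bw$ if $\sigma_B(v^{-1}w)=\sigma_B(v)$. This relation is asymmetric. By (1), it is unchanged on passing to any $C\supseteq B$ over which the two slopes still have joint dimension two. We also have:

(T) *If the slopes of $u,v,w$ have joint dimension three over $B$ and $u\succ_Bw$, then $u\succ_Bv$ or $v\succ_Bw$.*

Indeed, suppose $u\not\succ_Bv$. Then $u^{-1}v$ and $u^{-1}w$ are transverse, with slopes in $\mathrm{bcl}(\sigma_B(u),\sigma_B(v))$. Hence
$$\sigma_B(v^{-1}w)\subseteq\mathrm{bcl}(\sigma_B(u),\sigma_B(v))\cap\mathrm{bcl}(\sigma_B(v),\sigma_B(w))=\sigma_B(v).$$

For unbounded global types $p,q$ in $V$, put $p\succ q$ if $v\succ_Bw$. Here $B$ is any set over which both types are free, and $v,w$ are independent realizations of the corresponding Lascar types over $B$.

By asymmetry and (T), incomparability is an equivalence relation, and its classes are linearly ordered. We call them *levels*. Let $\ell(v/B)$ be the level of the free extension of the Lascar type of $v$ over $B$. Put $\ell(v/B)=-\infty$ if $v\in\mathrm{bcl}(B)$.

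**Lemma 5.1.**

(a) *For transverse $v,w$, we have $v\succ_Bw$ if and only if $\ell(v/B)>\ell(w/B)$.*

(b) *Let $B\subseteq C$ and $v\notin\mathrm{bcl}(B)$. Then $\ell(v/C)\le\ell(v/B)$, with equality if and only if $\sigma_B(v)\not\subseteq\mathrm{bcl}(C)$.*

*Proof.* Take $v'\equiv_B^Lv$, independent over $B$ from all the data. Then $v$ and $v'$ are incomparable over $B$.

(a) By (T), $v\succ_Bw$ if and only if $v'\succ_Bw$.

(b) We may assume $v\notin\mathrm{bcl}(C)$. If $\sigma_B(v)\not\subseteq\mathrm{bcl}(C)$, then $v$ and $v'$ remain incomparable over $C$, which gives equality.

Otherwise, note that $\sigma_B(v^{-1}v')$ and $\sigma_B(v')$ are interbounded over $\sigma_B(v)$, hence over $C$. By (1), $\sigma_C(v^{-1}v')=\sigma_C(v')$. So $v'\succ_Cv$, and $\ell(v/C)<\ell(v'/C)=\ell(v/B)$. ∎

A *symmetry* is an automorphism $\phi$ of $V$, definable over some $C$, such that $\sigma_B(\phi v)=\sigma_B(v)$ for all $v$ and all $B\supseteq C$. Symmetries and left translations preserve $\succ$, so they act on the levels by order automorphisms.

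Right translations fix every level. Indeed, for $v,v'$ as in the last proof and $w\in\mathrm{bcl}(B)$, we have $\sigma_B(v^{-1}v'w)=\sigma_B(v^{-1}v')$, so $v$ and $v'w$ are incomparable.

Call $V$ *balanced* if left translations also fix every level. Abelian groups are balanced.

**Lemma 5.2.** *A connected group that acts $B_0$-definably on $V$, by symmetries or by left translations, fixes every level. In particular, if $V$ is connected then it is balanced.*

*Proof.* We first show that a strong automorphism $\alpha$ over $B_0$ fixes every level. Let $c$ be the canonical base of a global type. Take $c'\equiv_{B_0}^Lc$ independent from $c$ and $\alpha c$. Some automorphism over $B_0$ swaps $c$ and $c'$, so by asymmetry their types have the same level. The same holds for $\alpha c$ and $c'$.

It follows that elements of the acting group with the same Lascar type over $B_0$ act equally on levels. Now use connectedness. ∎

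**Lemma 5.3.** *Let $V$ be balanced.*

(a) *$\ell(v^{-1}/B)=\ell(v/B)$. If $v'\equiv_B^Lv$ and $v'\downarrow_Bv$, then $\ell(vv'^{-1}/B)=\ell(v/B)$.*

(b) *Let $B\subseteq C$, $v\in\mathrm{bcl}(C)$, $\sigma_B(h)\not\subseteq\mathrm{bcl}(C)$ and $\ell(v/B)\le\ell(h/B)$. Then $\sigma_B(hv)\not\subseteq\mathrm{bcl}(C)$ and $\ell(hv/B)=\ell(h/B)$. Moreover, $\sigma_B(hv)=\sigma_B(h)$ if and only if $\ell(v/B)<\ell(h/B)$.*

(c) *$\ell(vw/B)\le\max\{\ell(v/B),\ell(w/B)\}$ for all $v,w$.*

(d) *If $v\equiv_B^Lw$, then $\ell(vw^{-1}/B_0)\le\ell(v/B)$.*

*Proof.* (a) Assume $v\notin\mathrm{bcl}(B)$. The slope $\sigma_B(v^{-1}v')$ differs from both $\sigma_B(v)$ and $\sigma_B(v')$, so it lies in neither $\mathrm{bcl}(Bv)$ nor $\mathrm{bcl}(Bv')$. By Lemma 5.1(b), we may compute the level of $v^{-1}v'$ after naming $v$, or after naming $v'$. Since translations fix levels,
$$\ell(v'/B)=\ell(v^{-1}v'/B)=\ell(v^{-1}/B).$$
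Applying this to $v^{-1}$ gives the second statement.

(b) Assume $v\notin\mathrm{bcl}(B)$, as the other case is immediate. Lemma 5.1(a), applied to $h^{-1}$ and $v$, gives the last assertion. It also shows that $\sigma_B(hv)\neq\sigma_B(v)$. So $\sigma_B(h)\subseteq\mathrm{bcl}(\sigma_B(hv),\sigma_B(v))$, and hence $\sigma_B(hv)\not\subseteq\mathrm{bcl}(C)$. Finally,
$$\ell(hv/B)=\ell(hv/C)=\ell(h/C)=\ell(h/B).$$

(c) Suppose the inequality fails. Let $C\supseteq B$ name $v$ and $w$, and take $h\equiv_B^Lvw$ independent from $C$. Two applications of (b) give $\sigma_B(hvw)=\sigma_B(hv)=\sigma_B(h)$. A third gives $\ell(vw/B)<\ell(h/B)$, which is absurd.

(d) By (a) and (c), we may assume that $v=v_1$ and $w=v_2$ begin a non-constant Morley sequence $v_1,v_2,v_3$ over $B$. The elements $u_{ij}=v_iv_j^{-1}$ for $i<j$ have a common level $\lambda$ over $B_0$.

Suppose $\lambda>\ell(v/B)=\ell(u_{ij}/B)$. Then $\sigma_{B_0}(u_{ij})\subseteq\mathrm{bcl}(B)$ by Lemma 5.1(b). Let $C\supseteq B$ name the $v_i$, and take $h\equiv_{B_0}^Lu_{12}$ independent from $C$ over $B_0$. Then $\sigma_{B_0}(hu_{12})\subseteq\mathrm{bcl}(Bh)$.

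Some strong automorphism over $Bhv_1$ sends $v_2$ to $v_3$. Hence
$$\sigma_{B_0}(hu_{12})=\sigma_{B_0}(hu_{13})=\sigma_{B_0}\big((hu_{12})u_{23}\big).$$
Apply (b) to $(h,u_{12})$ and then to $(hu_{12},u_{23})$. This gives $\ell(u_{23}/B_0)<\lambda$, a contradiction. ∎

### 5.2. Graded pieces

Let $V$ be balanced, and let $\lambda$ be the level of an unbounded stationary type over $B_0$. By Lemma 5.3, the sets
$$W_B=\{v:\ell(v/B)\le\lambda\},\qquad W_B'=\{v:\ell(v/B)<\lambda\}$$
are $B$-definable subgroups. They increase with $B$. Write $[v]_B$ for the coset $W_B'v$. From now on we omit the subscript $B_0$ from $\sigma$, $W$, $W'$ and $[\,\cdot\,]$.

**Lemma 5.4.** *If $v\in W_B\setminus W_B'$, then $\mathrm{bcl}(B,[v]_B)=\sigma_B(v)$.*

*Proof.* Choose $C\supseteq B$ with $\sigma_B(v)\subseteq\mathrm{bcl}(C)$ and $C\downarrow_{\sigma_B(v)}v$. Then $\ell(v/C)<\lambda$. By Lemma 5.3(d), every $v'\equiv_C^Lv$ satisfies $[v']_B=[v]_B$. So $[v]_B\in\mathrm{bcl}(C)\cap\mathrm{bcl}(Bv)=\sigma_B(v)$.

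By Lemma 5.3(a), an independent $v'\equiv_B^Lv$ lies in a different coset. So $[v]_B\notin\mathrm{bcl}(B)$. ∎

**Proposition 5.5.** *If an uncountable definable group has a slope function, then there is a connected one-dimensional definable group.*

*Proof.* Enlarge $B_0$ so that the group has an unbounded stationary type over $B_0$. Let $q$ be the type of $vw^{-1}$ for independent realizations $v,w$ of it. Let $V$ be the subgroup generated by the realizations of $q$, and let $\lambda$ be the level of $q$. Then $V$ is connected, hence balanced, and $V=W$.

By Lemma 5.4, the coset space $W'\backslash V$ is one-dimensional. As in Lemma 2.1, the right action of $V$ fixes each of its unbounded global types. So the set $N$ of all $v$ such that $[hv]=[h]$ for $h\models q$ independent from $v$ is a definable normal subgroup. By Lemmas 5.3(b) and 5.4, $N$ contains no realization of $q$.

Let $v\in V$, and let $h\models q$ be independent from $v$. Then
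$$[hv]\in\sigma(hv)\subseteq\mathrm{bcl}(\sigma(v),[h]).$$
Let $E\supseteq B_0$ be finite with $\mathrm{bcl}(E)=\sigma(v)$, and let $v'$ be an independent conjugate of $v$ over $E,[h],[hv]$. Then $v\downarrow_Ev'$, the coset $[h]$ is generic over $vv'$, and $[h]v=[h]v'$. Hence $Nv=Nv'\in\sigma(v)$.

So $V/N$ is non-trivial, connected, and of dimension at most one. ∎

**Linearization.** Suppose now that $[W_B,W_B]\subseteq W_B'$ for all $B$. By Lemma 5.4, $A_B=W_B/W_B'$ is a one-dimensional abelian group. Put $A=(A_{B_0})^0$.

By Lemmas 5.1(b) and 5.4, the natural map $A\to A_C$ has kernel $A\cap\mathrm{bcl}(C)$. Its image is connected and uncountable, so it equals $A_C^0$. Thus $A[C]\cong A_C^0$.

A symmetry $\phi$ over $C$ that fixes $\lambda$ induces an automorphism of $A_C$, and so of $A_C^0$. This gives an element
$$\bar\phi\in Q_C^\times\subseteq Q(A)^\times.$$
The assignment $\phi\mapsto\bar\phi$ is equivariant and respects composition.

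## 6. Proof of the theorem

### 6.1. Division rings

Let $K$ be a one-dimensional definable division ring. By (G2), we can apply §3.4 to $(K,+)$. The group $V=(\mathcal F,+)$ is abelian, hence balanced.

Let $m_b$ be the germ with $m_b(x)=bx$. Linearize at $\lambda=\ell(m_b/B_0)$, where $b$ is generic. The homomorphism $b\mapsto[m_b]$ has connected uncountable image, so it maps $K$ onto $A$.

For $a\in K^\times$ define symmetries of $V$ by
$$(L_af)(x)=a\,f(x),\qquad(R_af)(x)=f(x)\,a,\qquad(P_af)(x)=f(ax).$$
Symmetries from different families commute. All of them fix $\lambda$, by Lemma 5.2. We obtain maps $\bar L,\bar R,\bar P:K\to Q(A)$, where $0$ is sent to $0$.

The maps $\bar L$ and $\bar R$ are clearly additive. So is $\bar P$, since $P_am_b=m_{ba}$. All three are injective, since they send non-zero elements to units.

By Lemma 2.2(b), the centralizer of $\bar P(K^\times)$ is a division ring of dimension at most one. It contains the uncountable definable subgroups $\bar L(K)$ and $\bar R(K)$. By (G2), both equal the whole centralizer. Since they commute with each other, $\bar L(K)\cong K$ is commutative.

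Algebraic closedness follows by a standard argument; compare [HLS, §1]. In characteristic $p$, the subgroup $K^p$ is uncountable and definable, so $K$ is perfect.

Let $\alpha$ have degree $n$ over $K$, and let $C\supseteq B_0$ name its minimal polynomial. Take independent generics $t_0,\dots,t_{n-1}\in K$ over $C$, and put $\beta=\sum t_i\alpha^i$. By Vandermonde, only finitely many tuples $t$ give the same characteristic polynomial of $\beta$. So its coefficients have dimension $n$ over $C$.

The same is true of the coefficients of $\prod(X-t_i)$. By Lemma 2.1, the two coefficient tuples are conjugate. So the characteristic polynomial of $\beta$ splits over $K$. Hence $\beta\in K$ and $n=1$. This proves part 1.

### 6.2. Groups

Suppose that $G$ is connected, one-dimensional and non-abelian. Apply §3.4. Let $c_a$ be the germ with $c_a(x)=axa^{-1}$, and let $V\le\mathcal F$ be generated under the pointwise product by all $c_a$ with $a\in G$.

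If $c_a=c_b$, then $a^{-1}b$ centralizes the generic element $x$, so it is central. The centre is countable, so $c_a\notin\mathrm{bcl}(B_0)$ for generic $a$. Let $\lambda$ be the level of such a $c_a$.

For $g\in G$ define symmetries of $V$ by $l_gf=c_g\circ f$ and $r_gf=f\circ c_g$. They satisfy $l_gc_a=c_{ga}$ and $r_gc_a=c_{ag}$. The two families commute, and they fix all levels by Lemma 5.2.

**Step 1: $V$ is balanced.** Precomposition with inversion is a symmetry $\iota$ of $V$ with $\iota^2=1$. An involution of a linear order is trivial, so $\iota$ fixes all levels.

Now $\iota$ sends each $c_a$ to its pointwise inverse. So left translation by $c_a$ acts on the levels as its own inverse, and is therefore trivial on them. Thus $V$ is balanced. By Lemma 5.3, $V=W$.

**Step 2: $[V,V]\subseteq W'$.** Let $y=c_a$ with $a$ generic over $B_0$, and let $u\in V$. Let $C$ name $a$ and $u$. Take $b$ generic over $C$, and put $h=c_b$.

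The element $\tilde a=u(x)a$ lies in $\mu_Ga=U(a)$. So $B_0\tilde ab$ is faithful, by (N1). Take a sufficiently large arc containing $(hy)(x)$, whose constants $D\supseteq B_0$ name $a$ and $b$. By Lemma 3.2(b), lift $D$ to $\tilde D$ so that $B_0\tilde ab\tilde D$ is faithful.

Lemma 3.3 now gives a morphism that fixes $B_0,b,x$ and sends $a$ to $\tilde a$. It sends $(hy)(x)$ to $(huyu^{-1})(x)$. By Proposition 4.1(c),
$$\sigma(hy)=\sigma(huyu^{-1}).$$
Apply Lemma 5.3(b) to $(h,y)$ and then to $(hy,\ y^{-1}uyu^{-1})$. This gives $y^{-1}uyu^{-1}\in W'$.

Let $V_1$ be generated by the $c_a$ with $a$ generic over $B_0$. We have shown that $W'$ contains $y_1^{-1}y_2$ whenever $y_1,y_2$ are $V_1$-conjugates of the same generator. These elements generate a normal subgroup of $V_1$ with abelian quotient. So $[V_1,V_1]\subseteq W'$.

Finally, let $w\in[V,V]$. Choose a generic $g$, and a set $C$ naming it, independent from the parameters $a_i$ in an expression for $w$. Then $l_gw\in[V_1,V_1]$, so
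$$\ell(w/B_0)=\ell(w/C)=\ell(l_gw/C)\le\ell(l_gw/B_0)<\lambda.$$

We can therefore linearize at $\lambda$. We obtain a homomorphism $\bar l$ and an anti-homomorphism $\bar r$ from $G$ to $Q(A)^\times$, with commuting images.

**Step 3: $\bar l$ and $\bar r$ are non-trivial.** Suppose $\bar l$ is trivial. Let $C$ name $g\in G$, and let $a,a'$ be independent generics over $C$. Since $[c_a]-[c_{a'}]\in A$, we get
$$([c_{ga}]-[c_a])-([c_{ga'}]-[c_{a'}])\in\mathrm{bcl}(C).$$
So $[c_{ga}]-[c_a]\in\mathrm{bcl}(Ca)\cap\mathrm{bcl}(Ca')=\mathrm{bcl}(C)$. Hence this element does not depend on the generic $a$. Call it $\chi(g)$.

Then $\chi:G\to A_{B_0}$ is a definable homomorphism. It is non-trivial, because for generic $g$ the elements $[c_{ga}]$ and $[c_a]$ are independent and unbounded. This contradicts (G1). The same argument applies to $\bar r$.

**Step 4: the contradiction.** By Step 3, both $\bar l(G)$ and $\bar r(G)$ are one-dimensional. By Lemma 2.2(b), the centralizer of $\bar r(G)$ is a one-dimensional division ring containing $\bar l(G)$. By part 1 it is commutative. So $\bar l(G)$ is a non-trivial abelian quotient of $G$, contradicting (G1). This proves part 2.

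### 6.3. The field

**Lemma 6.1.** *Let $B\subseteq C$. Let $a$ and $b$ each have dimension one over $B$ and over $C$, and be interbounded over $C$. Suppose $\dim(\mathrm{Cb}(ab/C)/B)\ge2$. If $\tilde a\tilde b\in U_C(ab)$ and $\tilde a\notin\mathrm{bcl}(Cab)$, then $\tilde b\notin\mathrm{bcl}(Bab\tilde a)$.*

*Proof.* Otherwise $\tilde a\tilde b$ has dimension one over each of $C$, $Cab$ and $Bab$. Then $c=\mathrm{Cb}(\tilde a\tilde b/C)$ lies in $\mathrm{bcl}(Bab)$. Since $\tilde a\tilde b\equiv_Cab$, we have $\dim(c/B)\ge2$. So $a\in\mathrm{bcl}(Bc)\subseteq\mathrm{bcl}(C)$, a contradiction. ∎

Assume that $\mathbb M$ is not locally modular.

**Step 1: an abelian group.** Take $a,b,C$ as in Fact 2.3, and build $\mathcal H$ with $o=a$. Let $C'$ be an independent conjugate of $C$ over $ab$. Let $T,T':\mu\to U_\emptyset(b)$ be the implicit functions over $C$ and $C'$. Then $T'^{-1}T$ is given by a unit $f\in\Gamma$.

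If $f\in\mathrm{bcl}(C'ab)$, then Lemma 3.4 gives
$$T(x)\in\mathrm{cl}(C'abx)\cap\mathrm{cl}(Cabx)=\mathrm{cl}(abx),$$
contrary to Lemma 6.1. So $\Gamma$ is uncountable. Propositions 4.2 and 5.5 give a connected one-dimensional group $G$. By part 2, it is abelian.

**Step 2: germs with invertible differences.** Apply §3.4 to $(G,+)$, with a new choice of $o$. Move the configuration of Fact 2.3 so that it is independent from $B_0$, and add $B_0$ to $C$. Replace $a,b$ by elements $g,h\in G$ interbounded with them over $B_0$. Then $\dim(\mathrm{Cb}(gh/C)/B_0)\ge2$. After an independent enlargement of $B_0$, the type of $Cgh$ over $B_0$ is stationary.

The implicit function $U_C(g)\to U_C(h)$ has the form $g+u\mapsto h+f(u)$ for a germ $f$. By Lemmas 6.1 and 3.4, $f\notin\mathrm{bcl}(B_0)$. Let $p$ be the type of $f$ over $B_0$. It is stationary.

Let $(C',g',h',f')$ be an independent copy of $(C,g,h,f)$ over $B_0$. We claim that $f-f'\in\Gamma$.

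Choose $D\supseteq CC'$ naming $g-g'$, with $g\notin\mathrm{bcl}(D)$. Then $g',h,h'\in\mathrm{bcl}(Dg)$. By (N2), the point of $U_D(g,g',h,h')$ with first coordinate $g+u$ is
$$\big(g+u,\ g'+u,\ h+f(u),\ h'+f'(u)\big).$$
So the implicit function $U_D(g)\to U_D(h-h')$ is
$$g+u\longmapsto h-h'+(f-f')(u).$$
It is not constant, since $f\ne f'$. Hence $h-h'\notin\mathrm{bcl}(D)$. Thus $h-h'$ is interbounded with $g$ over $D$, and the implicit function is bijective. This proves the claim.

**Step 3: a group of quasi-automorphisms.** Let $q$ be the type of $f-f'$ over $B_0$. Let $\Gamma_0\le\Gamma$ be generated by all $d^{-1}\circ d'$ with $d,d'\models q$. It is connected. It acts on $(\mathcal F,+)$ by precomposition, and fixes all levels by Lemma 5.2.

Linearize $(\mathcal F,+)$ at the level $\lambda$ of $p$. Let $H\le Q(A)^\times$ be the image of $\Gamma_0$. It is connected. We show that it has dimension one.

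*The dimension is at most one.* Let $C$ name $\gamma\in\Gamma_0$. Let $f_1,f_2,f_3$ be independent realizations of the free extension of $p$ to $C$. Put $e_{ij}=f_i-f_j$ and $e=e_{12}$.

Since $e_{ij}\circ\gamma=f_i\circ\gamma-f_j\circ\gamma$, Lemma 5.3(d) gives $e_{ij}\circ\gamma\in W$. Both
$$[e]=[f_1]-[f_2]\quad\text{and}\quad[e\circ\gamma]=[e_{13}\circ\gamma]-[e_{23}\circ\gamma]$$
are differences of elements with the same Lascar type, so they lie in $A$. Moreover, $[e]\notin\mathrm{bcl}(C)$, and $\bar\gamma[e]=[e\circ\gamma]$ in $A[C]$.

By Step 2, $e\in\Gamma$. So (S3) and (S4) for composition, together with Lemma 5.4, give
$$[e\circ\gamma]\in\sigma(e\circ\gamma)\subseteq\mathrm{bcl}(\sigma(\gamma),\sigma(e))=\mathrm{bcl}(\sigma(\gamma),[e]).$$
By Lemma 2.2(a), $\bar\gamma\in\sigma(\gamma)$. Hence $\dim H\le1$.

*$H$ is non-trivial.* In the preceding argument take $\gamma=d^{-1}\circ d'$, with $d,d'\models q$ independent. Suppose $\bar\gamma=1$. Then the elements
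$$z_{ij}=[e_{ij}\circ\gamma]-[e_{ij}]\qquad(i<j)$$
lie in $\mathrm{bcl}(C)$. They have the same Lascar type over $C$, so they are equal. As $z_{12}+z_{23}=z_{13}$, they vanish. Lemma 5.4 then gives $\sigma(e\circ\gamma)=\sigma(e)$.

Let $D$ name $d'$ and be independent from $d,e$ over $B_0$. By (1) and (S3),
$$\sigma_D(e\circ d^{-1})=\sigma_D(e).$$
Some automorphism over $D$ swaps $d$ and $e$, so also $\sigma_D(d\circ e^{-1})=\sigma_D(d)$. The two left-hand sides are equal by (S3). So $\sigma_D(d)=\sigma_D(e)$. This is impossible, since $d$ and $e$ are independent and unbounded over $D$.

**Step 4: conclusion.** The group $H$ is connected and one-dimensional, so it is abelian by part 2. Its centralizer $K$ in $Q(A)$ therefore contains $H$. By Lemma 2.2(b), $K$ is a one-dimensional definable division ring. By part 1, it is an algebraically closed field.

The generic elements of $K$ form one orbit, and every element of $K$ is a sum of two of them. So $K$ can be presented in a single imaginary sort. This proves part 3. ∎
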